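\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{MainTh}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fM}{\mathfrak M}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
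\newcommand{\BP}{\mathbb P}
\newcommand{\sh}{\mathsf h}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Cohomology of twisted $D$-modules via parabolic Verma modules]
{Cohomology of twisted $D$-modules on partial flag varieties\\ via parabolic Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the twists for which the functor of global sections is exact on twisted $D$-modules, for every partial flag variety of finite type and, away from the critical level, for every partial affine flag variety. It is exact precisely when the parabolic Verma module attached to the twist is irreducible. For the affine Grassmannian this completes the list of levels at which exactness holds. The list contains an infinite sequence of positive levels, where exactness had been stated to fail. In finite type, and at positive or irrational levels, we further compute the cohomological dimension of this functor for every twist. For a maximal parabolic subgroup $P$ in finite type, it equals $\dim G/P$ minus the Gelfand-Kirillov dimension of one irreducible highest weight module.
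\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

This paper finds the exact range of the Beilinson-Bernstein vanishing theorem on partial flag varieties. It contains:
\begin{itemize}
\item A formula for the largest degree in which a twisted $D$-module can have cohomology. It holds for all twists in finite type, and at all positive or irrational levels in affine type.
\item A necessary and sufficient condition for the exactness of global sections, in finite type and at all non-critical levels in affine type.
\item The complete list of levels at which global sections are exact on the affine Grassmannian.
\item A closed form of the first formula for all maximal parabolic subgroups in finite type.
\end{itemize}

\subsection{Overview of complete flag varieties}\label{ssec:notation}

Let $\fg$ be either a complex semisimple Lie algebra (\emph{finite type}) or an untwisted affine Kac-Moody algebra (\emph{affine type}). We write $\fh$ for the Cartan subalgebra, $\{\alpha_i\}_{i\in I}$ and $\{h_i\}_{i\in I}$ for the simple roots and coroots, $\Delta^+$ for the positive roots, and $W$ for the Weyl group. Let $Q_+=\sum_i\BZ_{\geq 0}\alpha_i$, and fix $\rho\in\fh^*$ with $\rho(h_i)=1$ for all $i$. We set $w\cdot\nu=w(\nu+\rho)-\rho$ and $|\nu|^2=(\nu,\nu)$, where the invariant form gives the long roots square length $2$. In affine type, $\delta$ is the minimal positive imaginary root, and a weight $\nu$ of level $k$ satisfies $(\nu+\rho,\delta)=k+h^\vee$. The level is called \emph{positive}, \emph{critical}, \emph{negative} or \emph{irrational} when $k+h^\vee$ lies in $\BQ_{>0}$, $\{0\}$, $\BQ_{<0}$ or $\BC\setminus\BQ$, respectively.

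A proper subset $S\subset I$ defines a parabolic subalgebra $\fp=\fl\ltimes\fu$ with a finite-dimensional Levi part $\fl$. Let $\Delta_\fl$ be the root system of $\fl$, let $\rho_\fl$ be the half-sum of its positive roots, and let $\rho_\fu=\rho-\rho_\fl$. Let $B\subseteq P\subset G$ be the corresponding groups, with $G$ simply connected, and consider the partial flag variety $X=G/P$. In affine type, it is an ind-projective ind-scheme. The twists are parametrized by
\begin{equation}
 \fa=\{\lambda\in\fh^*\,|\,\lambda(h_i)=0\ \ \forall\, i\in S\}\,.
\end{equation}
For $\lambda\in\fa$, let $\fM_\lambda$ be the category of $\lambda$-twisted right $D$-modules on $X$. We normalize the twist so that the sections of the delta-module at the base point form the \textbf{parabolic Verma module}
\begin{equation}
 M^\fp_\lambda=U(\fg)\otimes_{U(\fp)}\BC_\lambda\,.
\end{equation}
Ordinary Verma modules and their irreducible quotients are denoted by $M_\nu$ and $L_\nu$. In finite type and for integral $\lambda$, the objects of $\fM_\lambda$ are the left modules over the differential operators on $\CO(-\lambda-2\rho_\fu)$, where $\CO(\nu)$ is globally generated for dominant $\nu$.

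Our subject is the \textbf{cohomological dimension}
\begin{equation}
 \cd(\lambda)=\sup\big\{i\,\big|\,H^i(X,\CF)\neq 0\ \text{for some}\ \CF\in\fM_\lambda\big\}\,.
\end{equation}
It vanishes if and only if the functor $\Gamma(X,-)$ is exact on $\fM_\lambda$, see Lemma~\ref{lem:cech}.

For $P=B$ in finite type, Beilinson and Bernstein~\cite{BB1} proved that $\cd(\lambda)=0$ whenever $M_\lambda$ is irreducible. Their intertwining functors~\cite{BB2} bound $\cd(\lambda)$ for every $\lambda$, and the bound is attained if $\lambda+\rho$ is regular, see~\cite{Mi}. The vanishing theorem was extended to the complete affine flag variety by Kashiwara and Tanisaki~\cite{KT} and by Beilinson and Drinfeld~\cite[Theorem 7.15.8]{BD}.

\subsection{Partial flag varieties and the affine Grassmannian}

Pull-back to $G/B$ gives a vanishing theorem on $G/P$, see e.g.~\cite{Ki}, but it is far from sharp already for projective spaces. In finite type, Bien~\cite{Bi}, following Vogan~\cite{V}, proved exactness in the \emph{weakly fair} range, where $\re(\lambda+\rho_\fu,\alpha_i)\leq 0$ for all $i$. McGerty and Nevins~\cite{MN} gave sufficient conditions for Hamiltonian reductions, which cover type $A$. Losev~\cite[\S1.2]{L2} asks for which parameters $\Gamma$ is exact on a quantized symplectic resolution, and proves a sufficient condition that applies to $T^*(G/P)$. We are not aware of an earlier necessary and sufficient condition valid for all $G/P$.

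On the affine Grassmannian, $\Gamma$ is exact at negative and irrational levels~\cite{BD,FG1}, and also at the critical level by the main theorem of Frenkel and Gaitsgory~\cite{FG1}. For the remaining levels, the introduction of~\cite{FG1} records as known that $\Gamma$ cannot be exact. We shall see that this passing remark has infinitely many exceptions, and we determine all of them.

\subsection{Cohomological dimension}

Let us define
\begin{equation}
 \sh(\lambda)=\sup\big\{i\,\big|\,H^i(\fu,M^\fp_\lambda)\neq 0\big\}\,,
\end{equation}
where continuous Lie algebra cohomology is meant in affine type.

\begin{MainTh}\label{mthm1}
For any $P$ and any $\lambda\in\fa$, we have $\cd(\lambda)\leq\sh(\lambda)$. Equality holds in finite type, and in affine type if the level is positive or irrational.
\end{MainTh}

The upper bound comes from viewing an induced $D$-module as a homogeneous bundle whose fibres are parabolic Verma modules. This point of view was used by Haastert~\cite{H} for $D$-affinity in positive characteristic. The lower bound follows from Bott's theorem in finite type. In affine type, it requires convolution on modules over the affine algebra, and it is false at the critical level, see Remark~\ref{rem:critical}.

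\subsection{Exactness}

\begin{MainTh}\label{mthm2}
Let $\fg$ be of finite type, or of affine type with $\lambda$ of non-critical level. Then $\Gamma(X,-)$ is exact on $\fM_\lambda$ if and only if $M^\fp_\lambda$ is irreducible.
\end{MainTh}

At negative levels, this does not follow from Main Theorem~\ref{mthm1}. There we deform $\lambda$ along a hyperplane of reducibility to an irrational level, and pass to the limit in a family of twisted Verma modules.

In finite type, the irreducibility of $M^\fp_\lambda$ is decided by Jantzen's determinant formula~\cite{J1}. For the affine Grassmannian, $M^\fp_\lambda$ is the vacuum module of level $k$. Let $r^\vee\in\{1,2,3\}$ be the lacing number. Gorelik and Kac~\cite{GK} proved that the vacuum module is reducible if and only if $r^\vee(k+h^\vee)\in\BQ_{\geq0}\setminus\{\frac1m\,|\,m\in\BZ_{\geq1}\}$. Combining this with Main Theorem~\ref{mthm2}, and with~\cite{FG1} at the critical level, we get:

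\begin{Cor}\label{cor:Gr}
The functor of global sections is exact on $D$-modules of level $k$ on the affine Grassmannian if and only if
\begin{equation*}
 k+h^\vee\notin\BQ_{>0}\qquad\text{or}\qquad k+h^\vee=\frac{1}{r^\vee m}\quad\text{for some}\quad m\in\BZ_{\geq1}\,.
\end{equation*}
\end{Cor}

For $\widehat{\mathfrak{sl}}_2$, the new levels are $k=-1,-\frac32,-\frac53,-\frac74,\ldots$.

\subsection{Maximal parabolic subgroups}

Let $\CO^\fp$ be the parabolic category $\CO$, and let $\GK$ denote the Gelfand-Kirillov dimension.

\begin{MainTh}\label{mthm3}
In finite type, we have
\begin{equation}\label{eq:GK}
 \cd(\lambda)\geq\dim X-\GK L_\lambda\,,
\end{equation}
with equality if $M^\fp_\lambda$ is irreducible or is projective in $\CO^\fp$. If $P$ is maximal, equality holds for every $\lambda\in\fa$.
\end{MainTh}

A related link between cohomological degrees and dimensions of supports is the perversity of wall-crossing functors, proved by Losev~\cite{L1}.

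\subsection{Outline of the paper}

Section~\ref{sec:bundles} proves the upper bound in both types, and Main Theorems~\ref{mthm1} and~\ref{mthm2} in finite type. Section~\ref{sec:positive} treats positive and irrational levels, and Section~\ref{sec:negative} treats negative levels. Main Theorem~\ref{mthm3} is proved in Section~\ref{sec:closed}, which depends only on Section~\ref{sec:bundles}. Section~\ref{sec:further} lists the questions that we do not settle.

\section{Twisted $D$-modules and homogeneous bundles}\label{sec:bundles}

In this section, we bound $\cd(\lambda)$ from above and show that the bound is attained in finite type.

\subsection{Induced $D$-modules}

A \emph{coherent sheaf} on $X$ means a coherent sheaf on a closed subscheme of finite type. For a rational $P$-module $N$, let $\CL(N)$ be the sheaf of sections of $G\times_PN$. Its restriction to any such subscheme is flat and quasi-coherent, and depends exactly on $N$. The $\fp$-module
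\begin{equation}
 N_\lambda=M^\fp_\lambda\otimes\BC_{-\lambda}
\end{equation}
integrates to a rational $P$-module.

The sheaf $\CD_\lambda$ of twisted differential operators is obtained from $\CO_X\otimes U(\fg)$ by letting the stabilizer of each point act through $\lambda$. We use two standard consequences of the definitions, see~\cite{BB1} for finite type and~\cite[\S7.11]{BD},~\cite{FG2} for affine type.
\begin{itemize}
\item[(D1)] Any $\CF\in\fM_\lambda$ is the union of its submodules supported set-theoretically on Schubert varieties. The $\fg$-module $H^i(X,\CF)$ is the direct limit of their Zariski cohomology groups.
\item[(D2)] For a coherent sheaf $\CE$, the induced module $\CE\otimes_{\CO_X}\CD_\lambda\in\fM_\lambda$ has the same support as $\CE$. As a sheaf of $\fg$-modules,
\begin{equation}\label{eq:induced}
 \CE\otimes_{\CO_X}\CD_\lambda\simeq\CE\otimes_{\CO_X}\CL(N_\lambda)\,.
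\end{equation}
Here the fibre of $\CL(N_\lambda)$ at a point is the parabolic Verma module for the stabilizer of that point, and $\fg$ acts fibrewise. Any $\CF\in\fM_\lambda$ is a quotient of the direct sum of the modules induced from its coherent subsheaves.
\end{itemize}
The $\CO_X$-module structure on the right of~\eqref{eq:induced} is not the one underlying the $D$-module structure. This does not affect sheaf cohomology. Note also that, by (D2), the Casimir operator acts on $\Gamma(X,\CF)$ by the scalar $|\lambda+\rho|^2-|\rho|^2$.

\begin{Lem}\label{lem:cech}
The functor $\Gamma(X,-)$ is exact on $\fM_\lambda$ if and only if $\cd(\lambda)=0$.
\end{Lem}

\begin{proof}
The ``if'' part is clear. Conversely, let $\CF$ be supported on a Schubert variety $Z$. The \v{C}ech resolution of $\CF$ for a finite affine open cover of $Z$ is an exact sequence in $\fM_\lambda$, and its global sections compute $H^\bullet(X,\CF)$. So exactness gives $H^{>0}(X,\CF)=0$. The general case follows from (D1).
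\end{proof}

\subsection{Injective resolutions}

Grade $\fg$ by setting $\deg\alpha_i=0$ for $i\in S$ and $\deg\alpha_i=1$ for $i\notin S$. Then $U(\fu)$ is a connected positively graded algebra. The graded dual of $N_\lambda$ is a non-negatively graded $U(\fu)$-module with finite-dimensional components. It carries a compatible action of the reductive Levi subgroup $L\subset P$, so it has an $L$-equivariant minimal free resolution. The graded dual of that resolution is an exact sequence of rational $P$-modules:
\begin{equation}\label{eq:resolution}
 0\to N_\lambda\to\BC[P/L]\otimes H^0(\fu,N_\lambda)\to\BC[P/L]\otimes H^1(\fu,N_\lambda)\to\cdots\,.
\end{equation}
It has length $\sh(\lambda)$. Since $L$ is reductive, each term after $N_\lambda$ is a direct summand of a direct sum of copies of $\BC[P]$.

\begin{Lem}\label{lem:h=0}
We have $\sh(\lambda)=0$ if and only if $M^\fp_\lambda$ is irreducible.
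\end{Lem}

\begin{proof}
The module $M^\fp_\lambda$ is irreducible if and only if $H^0(\fu,N_\lambda)=\BC$. The modules $N_\lambda$ and $\BC[P/L]$ have the same character. So this condition holds if and only if the first map in~\eqref{eq:resolution} is an isomorphism. By minimality, the latter means that $\sh(\lambda)=0$.
\end{proof}

\begin{Prop}\label{prop:upper}
In both types and at any level, we have $\cd(\lambda)\leq\sh(\lambda)$.
\end{Prop}

\begin{proof}
Let $\CE$ be a coherent sheaf on a closed subscheme $Z\subseteq X$ of finite type, and let $\pi\colon\widetilde Z\to Z$ be the restriction of the $P$-torsor $G\to X$. The scheme $\widetilde Z$ is quasi-compact and closed in $G$, which is affine or ind-affine. Hence $\widetilde Z$ is affine, and
\begin{equation*}
 H^i\big(Z,\CE\otimes\CL(\BC[P])\big)=H^i(\widetilde Z,\pi^*\CE)=0\qquad\text{for}\quad i>0\,.
\end{equation*}
Thus $\CE\otimes\CL(-)$ turns~\eqref{eq:resolution} into an acyclic resolution. By~\eqref{eq:induced}, induced modules have no cohomology in degrees above $\sh(\lambda)$.

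Now let $\CF\in\fM_\lambda$ be supported on a Schubert variety $Z$. By (D2), it is the quotient of a direct sum of induced modules by a submodule $\CF'$, again supported on $Z$. For $i>\sh(\lambda)$ we get $H^i(X,\CF)\simeq H^{i+1}(X,\CF')$. Sheaves on $Z$ have no cohomology above $\dim Z$, so descending induction on $i$ gives $H^i(X,\CF)=0$. It remains to apply (D1).
\end{proof}

\subsection{The lower bound in finite type}

\begin{Prop}\label{prop:finite}
Let $\fg$ be of finite type, and let $E$ be an irreducible $L$-module occurring in $H^i(\fu,N_\lambda)$. Then the module induced from $\CL(E^*)$ has non-zero cohomology in degree $i$.
\end{Prop}

\begin{proof}
By Bott's theorem~\cite{Bo}, $H^i(X,\CL(N))^G=H^i(\fu,N)^L$ for every rational $P$-module $N$. Therefore, by~\eqref{eq:induced}:
\begin{equation*}
 H^i\big(X,\CL(E^*)\otimes\CD_\lambda\big)^G=H^i\big(X,\CL(E^*\otimes N_\lambda)\big)^G=\Hom_L\big(E,H^i(\fu,N_\lambda)\big)\neq0\,.\qedhere
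\end{equation*}
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:finite} prove Main Theorem~\ref{mthm1} in finite type. By Lemmas~\ref{lem:cech} and~\ref{lem:h=0}, Main Theorem~\ref{mthm2} follows in finite type, and so does its ``if'' part in affine type.

\section{Affine type: positive and irrational levels}\label{sec:positive}

In this section, $\fg$ is of affine type. We detect $H^i(\fu,M^\fp_\lambda)$ in the cohomology of standard modules on Schubert cells.

\subsection{Standard and costandard modules}

For $w\in W$, let $\Inv(w)=\{\alpha\in\Delta^+\,|\,w(\alpha)\notin\Delta^+\}$. The shortest representatives of the left cosets of the Weyl group of $\fl$ form the set
\begin{equation*}
 W^S=\{w\in W\,|\,\Inv(w)\cap\Delta_\fl=\emptyset\}\,.
\end{equation*}
For $w\in W^S$, the cell $BwP/P$ is an affine space of dimension $l(w)$. It carries a unique irreducible $\lambda$-twisted $D$-module that is equivariant under the unipotent radical of $B$. The embedding of the cell into $X$ is affine, so the two direct images $j^\lambda_{w,!}$ and $j^\lambda_{w,*}$ of this module are objects of $\fM_\lambda$. They have finite length.

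\begin{Lem}\label{lem:cells}
(a) The module $j^\lambda_{w,*}$ has no higher cohomology, and
\begin{equation}\label{eq:character}
 \ch\Gamma(X,j^\lambda_{w,*})=\frac{e^{w\cdot\lambda}}{\prod_{\alpha\in\Delta^+\setminus w(\Delta_\fl)}(1-e^{-\alpha})^{\dim\fg_\alpha}}\,.
\end{equation}

\noindent
(b) The modules $\Gamma(X,j^\lambda_{w,*})$, $\lambda\in\fa$, are the specializations of a $\fg$-module over $\BC[\fa]$ whose weight spaces are free of finite rank.

\noindent
(c) The modules $j^\lambda_{w,!}$ and $j^\lambda_{w,*}$ have the same composition factors.
\end{Lem}

\begin{proof}
Filter $j^\lambda_{w,*}$ by the order of normal derivatives. The graded pieces are the symmetric powers of the normal bundle of the cell, tensored with its canonical bundle and twisted by the weight $w(\lambda)$. They have no higher cohomology, since the cell is affine.

The tangent space of $X$ at $wP$ has the weights $-w(\alpha)$, where $\alpha$ runs over the roots of $\fu$. The positive ones are tangent to the cell and add up to $\rho-w(\rho)$, while the negative ones are normal to it. This gives~\eqref{eq:character}. The same construction makes sense for the universal twist, and then the graded pieces are free over $\BC[\fa]$. Each weight occurs in finitely many of them, which gives (b).

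For (c), choose a reduced word for $w$. Then $j^\lambda_{w,!}$ is the convolution of the modules $j_{s,!}$ on $G/B$, taken over the letters $s$ of the word, with the delta-module on $X$. The same holds for $j^\lambda_{w,*}$ with $j_{s,*}$. On $\BP^1$, the modules $j_{s,!}$ and $j_{s,*}$ are either isomorphic or are extensions of the same two irreducible modules in opposite orders. So the two convolutions have the same class in the Grothendieck group.
\end{proof}

\begin{Rem}
In finite type,~\eqref{eq:character} is the character of Kempf's local cohomology modules~\cite{Ke}. In Section~\ref{sec:negative}, we compare two families of modules with equal characters at a generic parameter and then specialize. This technique appears in~\cite{AL} for $P=B$ and in~\cite{FKT} for parabolic subgroups.
\end{Rem}

\subsection{Convolution}

Let $\fg'=[\fg,\fg]$, and let $\mathsf I$ be the Iwahori subgroup of the loop group. For $\nu\in\fh^*$, let $\CC_\nu$ be the category of smooth $\fg'$-modules $N$ of the same level as $\nu$ such that $N\otimes\BC_{-\nu}$ integrates to a rational $\mathsf I$-module. It does not change if $\nu$ is shifted by the root lattice.

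At a non-critical level, fix any scalar. By the Sugawara construction, every object of $\CC_\nu$ extends uniquely to a $\fg$-module on which the Casimir operator acts by that scalar. The derivation then acts locally finitely and commutes with all morphisms, see~\cite[\S2]{FG1}.

We use the convolution action of $D$-modules on modules over the affine algebra, see~\cite[\S7]{BD}, \cite[\S22]{FG2} and~\cite{CDR}. Its finite type prototype is in~\cite{BB2}.

\begin{Thm}[\cite{BD,FG2,CDR}]\label{thm:convolution}
Convolution with the standard and the costandard modules on $BwB/B$ defines triangulated functors
$J_{w,!},J_{w,*}\colon D^+(\CC_\nu)\to D^+(\CC_{w\cdot\nu})$ with the following properties.

\noindent
(a) The functors $J_{w,!}$ and $J_{w^{-1},*}$ are mutually inverse equivalences.

\noindent
(b) If $l(ww')=l(w)+l(w')$, then $J_{ww',*}\simeq J_{w,*}\circ J_{w',*}$.

\noindent
(c) Convolution commutes with derived global sections. In particular, for $w\in W^S$:
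\begin{equation*}
 J_{w,!}(M^\fp_\lambda)\simeq R\Gamma(X,j^\lambda_{w,!})\,,\qquad J_{w,*}(M^\fp_\lambda)\simeq\Gamma(X,j^\lambda_{w,*})\,.
\end{equation*}
\end{Thm}

Part (c) and Lemma~\ref{lem:cells} include the case $S=\emptyset$. There they describe the \emph{twisted Verma modules} $J_{w,*}(M_\nu)$. We recall a standard computation with these modules.

\begin{Lem}\label{lem:verma}
If $(\mu+\rho)(\alpha^\vee)\notin\BZ_{>0}$ for all $\alpha\in\Inv(w)$, then $J_{w^{-1},*}(M_{w\cdot\mu})\simeq M_\mu$.
\end{Lem}

\begin{proof}
Let first $w=s_i$, and let $P_i$ be the corresponding minimal parabolic subgroup, with Lie algebra $\fp_i$. The normal bundle of $P_i/B\simeq\BP^1$ in $G/B$ is trivial with fibre $\fg/\fp_i$. So $J_{s_i,*}(M_{s_i\cdot\mu})$ is induced from the $\fp_i$-module of sections over the open cell of $\BP^1$. The latter is the dual Verma module of highest weight $\mu$ over the Levi subalgebra of $\fp_i$. As $(\mu+\rho)(h_i)\notin\BZ_{>0}$, it is irreducible, hence isomorphic to the Verma module. This proves the claim for $s_i$.

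In general, write $w=w's_i$ with $l(w')<l(w)$, so that $\Inv(w)=\{\alpha_i\}\sqcup s_i\Inv(w')$. The pairs $(w',s_i\cdot\mu)$ and $(s_i,\mu)$ both satisfy the hypothesis. The claim follows by induction from Theorem~\ref{thm:convolution}(b).
\end{proof}

\subsection{Derivation of the lower bound}

\begin{Lem}\label{lem:chamber}
Let $\mu\in\fh^*$ have a positive or irrational level $k$, and assume that $\mu(h_i)\in\BZ_{\geq0}$ for $i\in S$. Then there is $w\in W^S$ such that:

\noindent
(a) $(\mu+\rho)(\alpha^\vee)\notin\BZ_{>0}$ for all $\alpha\in\Inv(w)$;

\noindent
(b) $|w\cdot\mu+\gamma+\rho|^2\neq|\mu+\rho|^2$ for all $\gamma\in Q_+\setminus\{0\}$;

\noindent
(c) $M_{w\cdot\mu}$ is projective in $\CC_{w\cdot\mu}$.
\end{Lem}

\begin{proof}
Since $k+h^\vee\notin\BQ_{\leq0}$, there is a $\BQ$-linear map $c\colon\BC\to\BQ$ with $c(1)=1$ and $c(k+h^\vee)>0$. Then $c\circ(\mu+\rho)$ is a rational functional on the coroot lattice that is positive on the central element. Hence it lies in the Tits cone.

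Let $w$ be the shortest element that makes this functional dominant. Then $\Inv(w)$ consists of the positive real roots $\alpha$ with $c\big((\mu+\rho)(\alpha^\vee)\big)<0$. This gives (a). It also gives $w\in W^S$, because $(\mu+\rho)(\alpha^\vee)\in\BZ_{>0}$ for the positive roots of $\fl$.

The difference of the two sides of (b) equals $2(w(\mu+\rho),\gamma)+(\gamma,\gamma)$. The map $c$ takes both summands to non-negative numbers. The second one is positive unless $\gamma=m\delta$ with $m>0$. In that case, the first one is $2m\,c(k+h^\vee)>0$. This proves (b).

For (c), extend each $N\in\CC_{w\cdot\mu}$ to a $\fg$-module with the Casimir scalar $|\mu+\rho|^2-|\rho|^2$. Let $v\in N$ have generalized weight $w\cdot\mu$. If $v$ were not singular, raising operators would take it to a non-zero singular vector of weight $w\cdot\mu+\gamma$ with $\gamma\in Q_+\setminus\{0\}$. This contradicts (b). Thus $\Hom(M_{w\cdot\mu},N)$ is the generalized weight space of weight $w\cdot\mu$, which is exact in $N$.
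\end{proof}

\begin{Prop}\label{prop:positive}
Let $\lambda\in\fa$ have a positive or irrational level. If $H^i(\fu,M^\fp_\lambda)\neq0$, then $H^i(X,j^\lambda_{w,!})\neq0$ for some $w\in W^S$.
\end{Prop}

\begin{proof}
Let $\mu$ be the highest weight of an irreducible $\fl$-constituent $E$ of $H^i(\fu,M^\fp_\lambda)$. Frobenius reciprocity and the Borel-Weil-Bott theorem on $P/B$ give
\begin{equation*}
 \Ext^i_{\CC_\lambda}(M_\mu,M^\fp_\lambda)=H^i(\mathsf I,M^\fp_\lambda\otimes\BC_{-\mu})=\Hom_{\fl\cap\fg'}\big(E,H^i(\fu,M^\fp_\lambda)\big)\neq0\,.
\end{equation*}
Choose $w$ as in Lemma~\ref{lem:chamber}. By Lemma~\ref{lem:verma} and Theorem~\ref{thm:convolution}, the equivalence $J_{w,!}$ takes $M_\mu$ to $M_{w\cdot\mu}$, and it takes $M^\fp_\lambda$ to $R\Gamma(X,j^\lambda_{w,!})$. Since $M_{w\cdot\mu}$ is projective, we obtain:
\begin{equation*}
 \Hom\big(M_{w\cdot\mu},H^i(X,j^\lambda_{w,!})\big)\simeq\Ext^i_{\CC_\lambda}(M_\mu,M^\fp_\lambda)\neq0\,.\qedhere
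\end{equation*}
\end{proof}

Together with Proposition~\ref{prop:upper}, this completes the proof of Main Theorem~\ref{mthm1}. By Lemmas~\ref{lem:cech} and~\ref{lem:h=0}, Main Theorem~\ref{mthm2} follows at positive and irrational levels.

\section{Affine type: negative levels}\label{sec:negative}

In this section, we finish the proof of Main Theorem~\ref{mthm2}. We fix $\lambda\in\fa$ of negative level $k$ such that $M^\fp_\lambda$ is reducible, and we show that $\Gamma(X,-)$ is not exact on $\fM_\lambda$. Lemma~\ref{lem:chamber} is not available at this level, so we first move $\lambda$.

\subsection{A hyperplane of reducibility}

\begin{Lem}\label{lem:hyperplane}
There are $\beta\in Q_+\setminus\{0\}$ and an affine hyperplane $H\subset\fa$ through $\lambda$ such that $M^\fp_{\lambda'}$ has a singular vector of weight $\lambda'-\beta$ for every $\lambda'\in H$. The level is not constant on $H$.
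\end{Lem}

\begin{proof}
For $\beta\in Q_+\setminus\{0\}$, let $Z_\beta$ be the set of $\lambda'\in\fa$ such that $M^\fp_{\lambda'}$ has a singular vector of weight $\lambda'-\beta$. It is Zariski closed, and it is empty if $\beta\in\BZ\Delta_\fl$. For the other $\beta$, the function $(\cdot,\beta)$ is non-constant on $\fa$, and the Casimir operator shows that $Z_\beta$ lies in the hyperplane
\begin{equation}\label{eq:hyperplane}
 2(\lambda'+\rho,\beta)=(\beta,\beta)\,.
\end{equation}

As $M^\fp_\lambda$ is reducible, its contravariant form degenerates in some weight $\lambda-\gamma$. The determinant of this form in weight $\lambda'-\gamma$ is a polynomial in $\lambda'\in\fa$. Its zero set lies in the finite union of the sets $Z_\beta$ with $\gamma-\beta\in Q_+$, so it is a hypersurface. Let $H$ be an irreducible component of this hypersurface through $\lambda$. Then $H$ lies in one $Z_\beta$, and therefore equals the hyperplane~\eqref{eq:hyperplane}.

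Suppose that the level is constant on $H$. Then $(\cdot,\beta)$ and $(\cdot,\delta)$ are proportional on $\fa$. Hence $\beta=m\delta+\beta'$ with $m\in\BQ_{>0}$ and $\beta'\in\BQ\Delta_\fl$. The weight of a singular vector of $M^\fp_\lambda$ is dominant for $\fl$, so $-\beta'$ is dominant for $\fl$, and $(\rho,\beta')\leq0$. Now~\eqref{eq:hyperplane} gives
\begin{equation*}
 2m(k+h^\vee)=(\beta',\beta')-2(\rho,\beta')\geq0\,,
\end{equation*}
which is impossible at a negative level.
\end{proof}

Choose $\lambda_1\in H$ of irrational level, and for $t\in\BC$ set
\begin{equation*}
 \lambda_t=\lambda+t(\lambda_1-\lambda)\in H\,,\qquad\mu_t=\lambda_t-\beta\,,\qquad\mu=\mu_0\,.
\end{equation*}
Then $|\mu_t+\rho|^2=|\lambda_t+\rho|^2$, and $\mu_t(h_i)\in\BZ_{\geq0}$ for $i\in S$. Let $w\in W^S$ be given by Lemma~\ref{lem:chamber} for the weight $\mu_1$. Since $w\cdot\mu_1+w(\beta)=w\cdot\lambda_1$, part (b) of that lemma implies:
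\begin{equation}\label{eq:notbelow}
 w(\beta)\notin Q_+\,.
\end{equation}

\subsection{A limit of homomorphisms}

Consider the twisted Verma modules
\begin{equation*}
 T_t=J_{w^{-1},*}(M_{w\cdot\mu_t})\,.
\end{equation*}
By Lemma~\ref{lem:cells} for $S=\emptyset$, they form a family over $\BC[t]$ with free weight spaces, and $\ch T_t=\ch M_{\mu_t}$. By Lemma~\ref{lem:verma}, $T_1\simeq M_{\mu_1}$. The module $T_0$ need not be a Verma module.

\begin{Lem}\label{lem:limit}
There is a non-zero homomorphism $T_0\to M^\fp_\lambda$.
\end{Lem}

\begin{proof}
We first check that $T_0$ has finite length. It has the same irreducible subquotients as $M_\mu$, with the same finite multiplicities. They are of the form $L_{\mu-\gamma}$ with $\gamma\in Q_+$ and $2(\mu+\rho,\gamma)=(\gamma,\gamma)$. Write $\gamma=m\delta+\bar\gamma$, with $m\geq0$ and $\bar\gamma$ in the finite root lattice. Then
\begin{equation*}
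 (\bar\gamma,\bar\gamma)-2(\mu+\rho,\bar\gamma)=2m(k+h^\vee)\leq0\,.
\end{equation*}
This leaves finitely many $\bar\gamma$, and each of them determines $m$.

Let $R$ be the localization of $\BC[t]$ at $t=0$. Let $T_R$, $M_R$ and $M^\fp_R$ be the families $T_t$, $M_{\mu_t}$ and $M^\fp_{\lambda_t}$ over $R$. Since $T_0$ is finitely generated, so is $T_R$, by Nakayama's lemma applied to each weight space.

A generator of the highest weight space of $T_t$ defines a map $M_{\mu_t}\to T_t$, polynomial in $t$. It is an isomorphism at $t=1$. So its determinant on each weight space is a non-zero polynomial, and
$T_R\otimes\BC(t)\simeq M_R\otimes\BC(t)$. By Lemma~\ref{lem:hyperplane}, the module $M^\fp_R\otimes\BC(t)$ has a singular vector of weight $\mu_t$. Thus there is a non-zero homomorphism
\begin{equation*}
 \varphi\colon T_R\otimes\BC(t)\to M^\fp_R\otimes\BC(t)\,.
\end{equation*}
As $T_R$ is finitely generated, we can multiply $\varphi$ by a power of $t$ so that $\varphi(T_R)$ lies in $M^\fp_R$ but not in $tM^\fp_R$. The reduction of $\varphi$ modulo $t$ is the desired map.
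\end{proof}

\subsection{Failure of exactness}

\begin{Prop}
The functor $\Gamma(X,-)$ is not exact on $\fM_\lambda$.
\end{Prop}

\begin{proof}
Suppose that it is exact, so that $\cd(\lambda)=0$. Applying the equivalence $J_{w,!}$ to the map of Lemma~\ref{lem:limit}, we get a non-zero homomorphism
\begin{equation*}
 M_{w\cdot\mu}\to\Gamma(X,j^\lambda_{w,!})\,.
\end{equation*}
It is $\fg$-linear, since the Casimir operator acts on both sides by the same scalar. So $L_{w\cdot\mu}$ is a subquotient of $\Gamma(X,j^\lambda_{w,!})$.

By exactness and Lemma~\ref{lem:cells}(c), $L_{w\cdot\mu}$ is also a subquotient of $\Gamma(X,j^\lambda_{w,*})$. By~\eqref{eq:character}, all weights of the latter lie in $w\cdot\lambda-Q_+$. As $w\cdot\mu=w\cdot\lambda-w(\beta)$, this contradicts~\eqref{eq:notbelow}.
\end{proof}

This completes the proof of Main Theorem~\ref{mthm2}.

\section{A closed formula in finite type}\label{sec:closed}

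In this section, $\fg$ is of finite type. We set $n=\dim X$ and $d=\cd(\lambda)=\sh(\lambda)$.

\subsection{Two estimates}

\begin{Prop}\label{prop:GKlower}
We have $d\geq n-\GK L_\lambda$.
\end{Prop}

\begin{proof}
Let $\fu^-$ be the opposite nilradical, and let $(M^\fp_\lambda)^\vee\in\CO^\fp$ be the contragredient module. It is finitely generated over $U(\fu^-)$. By the construction of~\eqref{eq:resolution}, its projective dimension over $U(\fu^-)$ is $d$.

The associated graded of $U(\fu^-)$ is a polynomial ring in $n$ variables. Over such a ring, any non-zero submodule of a finitely generated module of projective dimension $d$ has Gelfand-Kirillov dimension at least $n-d$, see~\cite[Chapter 2]{Bj}. We apply this to $L_\lambda\subseteq(M^\fp_\lambda)^\vee$. Its dimensions over $U(\fu^-)$ and over $U(\fg)$ agree, as for any module in $\CO^\fp$.
\end{proof}

\begin{Prop}\label{prop:GKupper}
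If $M^\fp_\lambda$ is projective in $\CO^\fp$, then $d\leq n-\GK L_\lambda$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:finite}, there is an induced module $\CN=\CL(E^*\otimes N_\lambda)$ with $V=H^d(X,\CN)\neq0$. Let $A\subset U(\fg)$ be the annihilator of $V$.

\emph{Step 1: $\GK V\leq2(n-d)$.} Let $p\colon T^*X\to X$ be the projection, and let $m\colon T^*X\to\fg^*$ be the moment map, which is proper. The order filtration on $\CN$ induces a filtration on $V$. Its associated graded is a subquotient of the finitely generated $S(\fg)$-module $H^d(T^*X,p^*\CL(E^*))$. So $V$ is finitely generated, and its associated variety lies in
\begin{equation*}
 Y=\{\xi\in\fg^*\,|\,\dim m^{-1}(\xi)\geq d\}\,.
\end{equation*}
Up to a sign in one factor, $T^*X\times_{\fg^*}T^*X$ is the union of the conormal bundles to the finitely many $G$-orbits in $X\times X$. Hence it has dimension $2n$, and $\dim Y+2d\leq2n$.

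\emph{Step 2: $\GK U(\fg)/A\leq2(n-d)$.} The group $G$ acts rationally on $V$, compatibly with its adjoint action on $U(\fg)$. Choose a finite-dimensional $G$-stable subspace $V_0$ that generates $V$. The left ideal $\Ann V_0$ is $G$-stable, hence two-sided, hence equal to $A$. So $U(\fg)/A$ embeds into a finite direct sum of copies of $V$, and Step 1 applies.

\emph{Step 3: $A$ annihilates $L_\lambda$.} Otherwise $AM^\fp_\lambda=M^\fp_\lambda$. Then there is a finite-dimensional $G$-stable subspace $F\subset A$ such that the multiplication map $F\otimes M^\fp_\lambda\to M^\fp_\lambda$ is surjective. This is a morphism in $\CO^\fp$, so it splits. Hence the map of $P$-modules $F\otimes N_\lambda\to N_\lambda$ splits as well. By (D2), the functor $\CL(E^*\otimes-)$ takes this map to the action map $F\otimes\CN\to\CN$. Passing to $H^d$, we get $FV=V$. This is absurd, because $F\subset A$ and $V\neq0$.

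Finally, $\GK U(\fg)/\Ann L_\lambda=2\GK L_\lambda$ for any irreducible highest weight module, see~\cite[Kapitel 10]{J2}. Steps 2 and 3 now give $\GK L_\lambda\leq n-d$.
\end{proof}

\subsection{Irreducible or projective}

The next lemma is a standard Casimir argument.

\begin{Lem}\label{lem:dichotomy}
(a) If $\re(\lambda+\rho_\fu,\alpha_i)\leq0$ for all $i$, then $M^\fp_\lambda$ is irreducible.

\noindent
(b) If $\re(\lambda+\rho_\fu,\alpha_i)\geq0$ for all $i$, then $M^\fp_\lambda$ is projective in $\CO^\fp$.
\end{Lem}

\begin{proof}
Let $\beta\in Q_+\setminus\BZ\Delta_\fl$. Write $\beta=\beta'+\beta''$ with $\beta'\in\BQ\Delta_\fl$ and $\beta''\neq0$ orthogonal to $\Delta_\fl$. Then
\begin{equation}\label{eq:casimir}
 |\lambda\pm\beta+\rho|^2-|\lambda+\rho|^2=\big(|\rho_\fl\pm\beta'|^2-|\rho_\fl|^2\big)+|\beta''|^2\pm2(\lambda+\rho_\fu,\beta)\,.
\end{equation}
Take the minus sign in case (a) and the plus sign in case (b). If $\lambda\pm\beta$ is dominant for $\fl$, then the first bracket is non-negative, so~\eqref{eq:casimir} has positive real part. In case (a), this excludes singular vectors of weight $\lambda-\beta$ in $M^\fp_\lambda$.

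In case (b), let $N\in\CO^\fp$, and let $N'$ be its generalized Casimir eigenspace for the eigenvalue $|\lambda+\rho|^2-|\rho|^2$. Let $v\in N'$ span a copy of the $\fl$-module $\BC_\lambda$. If $\fu v\neq0$, then the finite-dimensional $\fp$-module $U(\fu)\fu v$ contains a singular vector of some weight $\lambda+\beta$ as above, which is impossible. Hence $\Hom_\fg(M^\fp_\lambda,N)=\Hom_\fl(\BC_\lambda,N')$, and this is exact in $N$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mthm3}]
The inequality~\eqref{eq:GK} is Proposition~\ref{prop:GKlower}. If $M^\fp_\lambda$ is irreducible, both of its sides vanish. If $M^\fp_\lambda$ is projective, equality follows from Proposition~\ref{prop:GKupper}. If $P$ is maximal, then $(\lambda+\rho_\fu,\alpha_i)$ vanishes for all but one index $i$, so one of the two cases of Lemma~\ref{lem:dichotomy} applies.
\end{proof}

\subsection{Examples}

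For Hermitian symmetric $X$, the contravariant form on $M^\fp_\lambda$ is diagonalized in~\cite{FK}, and this determines $\GK L_\lambda$. We state the outcome for left modules over the differential operators on $\CO(m)$, $m\in\BZ$.

Let $X$ be the Grassmannian of $a$-planes in $\BC^{a+b}$ with $a\leq b$, so that $\lambda=-j\omega_a$ with $j=m+a+b$. For $j\leq0$, the module $L_\lambda$ is finite-dimensional. For $j\geq0$, as a $U(\fu^-)$-module it is the coordinate ring of the variety of $a\times b$ matrices of rank at most $j$. Therefore:
\begin{equation}
 \cd(\lambda)=
 \begin{cases}
  ab & \text{if } j\leq0\,,\\
  (a-j)(b-j) & \text{if } 0\leq j\leq a\,,\\
  0 & \text{if } j\geq a\,.
 \end{cases}
\end{equation}
So $\Gamma$ is exact precisely for $m\geq-b$. Pull-back to $G/B$ gives $m\geq-1$, and the weakly fair range is $m\geq-\frac{a+b}{2}$.

For the Cayley plane $E_6/P_1$, we have $n=16$ and $\lambda=-(m+12)\omega_1$. Then $\GK L_\lambda$ equals $0$ for $m\leq-12$, equals $11$ for $-11\leq m\leq-9$, and equals $16$ for $m\geq-8$. The corresponding values of $\cd(\lambda)$ are $16$, $5$ and $0$. Here the weakly fair range is $m\geq-6$.

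\section{Further questions}\label{sec:further}

\begin{Rem}\label{rem:critical}
The critical level must be excluded from Main Theorem~\ref{mthm2} and from the equality in Main Theorem~\ref{mthm1}. On the affine Grassmannian, $\cd(\lambda)=0$ at that level by~\cite{FG1}, while the vacuum module is reducible, so that $\sh(\lambda)>0$.
\end{Rem}

\noindent
\emph{Negative levels.} For reducible $M^\fp_\lambda$ of negative level, we have proved only that $1\leq\cd(\lambda)\leq\sh(\lambda)$. We do not determine the exact value.

\medskip
\noindent
\emph{Faithfulness.} On the affine Grassmannian, $\Gamma$ is also faithful at negative, irrational and critical levels~\cite{FG1}. We do not know whether it is faithful at the positive levels of Corollary~\ref{cor:Gr}.

\medskip
\noindent
\emph{Indefinite types.} The proof of Lemma~\ref{lem:chamber} uses the description of the affine Tits cone and the semi-definiteness of the form on the root lattice. Our lower bounds therefore do not extend as they stand to other Kac-Moody algebras.

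\begin{thebibliography}{CDR}

\bibitem[AL]{AL} H.~H.~Andersen, N.~Lauritzen, \emph{Twisted Verma modules}, in: Studies in memory of Issai Schur, Progr. Math. \textbf{210} (2003), 1--26.

\bibitem[BB1]{BB1} A.~Beilinson, J.~Bernstein, \emph{Localisation de $\fg$-modules}, C. R. Acad. Sci. Paris \textbf{292} (1981), 15--18.

\bibitem[BB2]{BB2} A.~Beilinson, J.~Bernstein, \emph{A generalization of Casselman's submodule theorem}, in: Representation theory of reductive groups, Progr. Math. \textbf{40} (1983), 35--52.

\bibitem[BD]{BD} A.~Beilinson, V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[Bi]{Bi} F.~Bien, \emph{$D$-modules and spherical representations}, Mathematical Notes \textbf{39}, Princeton University Press, 1990.

\bibitem[Bj]{Bj} J.-E.~Bj\"ork, \emph{Rings of differential operators}, North-Holland, 1979.

\bibitem[Bo]{Bo} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

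\bibitem[CDR]{CDR} J.~Campbell, G.~Dhillon, S.~Raskin, \emph{Fundamental local equivalences in quantum geometric Langlands}, Compos. Math. \textbf{157} (2021), 2699--2732.

\bibitem[FK]{FK} J.~Faraut, A.~Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.

\bibitem[FKT]{FKT} R.~Frassek, I.~Karpov, A.~Tsymbaliuk, \emph{Transfer matrices of rational spin chains via novel BGG-type resolutions}, Comm. Math. Phys. \textbf{400} (2023), 1--82.

\bibitem[FG1]{FG1} E.~Frenkel, D.~Gaitsgory, \emph{$D$-modules on the affine Grassmannian and representations of affine Kac-Moody algebras}, Duke Math. J. \textbf{125} (2004), 279--327; arXiv:math/0303173.

\bibitem[FG2]{FG2} E.~Frenkel, D.~Gaitsgory, \emph{Local geometric Langlands correspondence and affine Kac-Moody algebras}, in: Algebraic geometry and number theory, Progr. Math. \textbf{253} (2006), 69--260.

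\bibitem[GK]{GK} M.~Gorelik, V.~Kac, \emph{On simplicity of vacuum modules}, Adv. Math. \textbf{211} (2007), 621--677.

\bibitem[H]{H} B.~Haastert, \emph{\"Uber Differentialoperatoren und $D$-Moduln in positiver Charakteristik}, Manuscripta Math. \textbf{58} (1987), 385--415.

\bibitem[J1]{J1} J.~C.~Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. \textbf{226} (1977), 53--65.

\bibitem[J2]{J2} J.~C.~Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[KT]{KT} M.~Kashiwara, T.~Tanisaki, \emph{Kazhdan-Lusztig conjecture for affine Lie algebras with negative level}, Duke Math. J. \textbf{77} (1995), 21--62; Part II, Duke Math. J. \textbf{84} (1996), 771--813.

\bibitem[Ke]{Ke} G.~Kempf, \emph{The Grothendieck-Cousin complex of an induced representation}, Adv. Math. \textbf{29} (1978), 310--396.

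\bibitem[Ki]{Ki} S.~N.~Kitchen, \emph{Cohomology of standard modules on partial flag varieties}, Represent. Theory \textbf{16} (2012), 317--344.

\bibitem[L1]{L1} I.~Losev, \emph{Wall-crossing functors for quantized symplectic resolutions: perversity and partial Ringel dualities}, Pure Appl. Math. Q. \textbf{13} (2017), 247--289.

\bibitem[L2]{L2} I.~Losev, \emph{Localization theorems for quantized symplectic resolutions}, arXiv:2103.11193.

\bibitem[MN]{MN} K.~McGerty, T.~Nevins, \emph{Compatibility of $t$-structures for quantum symplectic resolutions}, Duke Math. J. \textbf{165} (2016), 2529--2585.

\bibitem[Mi]{Mi} D.~Mili\v{c}i\'c, \emph{Localization and representation theory of reductive Lie groups}, lecture notes, University of Utah.

\bibitem[V]{V} D.~Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. \textbf{120} (1984), 141--187.

\end{thebibliography}

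\end{document}
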